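\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\title{Hall's Theorem on Prescribed Differences in Large Nonabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
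We extend Hall's theorem on prescribed differences from abelian groups to all
large finite groups, for lists with linearly many distinct entries.  Fix
$\varepsilon>0$, let $G$ be a group of sufficiently large order $n$, and let
$d_1,\dots,d_n\in G$ take at least $\varepsilon n$ distinct values.  There is
an enumeration $x_1,\dots,x_n$ of $G$ with distinct products $x_id_i$ if and
only if, for every $t\in G$, the elements $d_1t,\dots,d_nt$ have product one in
some order.  Any $n-1$ elements with $\varepsilon n$ distinct values can be
prescribed, as the Aharoni--Berger conjecture predicts.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a group of order $n$, and let $d=(d_1,\dots,d_n)$ be a list of
elements of $G$, with repetitions allowed.  A \emph{realization} of $d$ is an
enumeration $x_1,\dots,x_n$ of $G$ such that $x_1d_1,\dots,x_nd_n$ is again an
enumeration of $G$.  In 1952 Hall proved that a list in an abelian group has a
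realization exactly when its product is one~\cite{Hall}; see
also~\cite{UV}.  For $G=\F^s$ this is the bipartite case of the conjecture of
Balister, Gy\H{o}ri and Schelp~\cite{BGS}, which Zabokritskiy recently proved
in full~\cite{Z}.  That theorem removes the bipartition from Hall's problem.
Our aim is to remove commutativity.

Call a list \emph{product-one} if its entries have product one in some order.
A list with a realization is product-one, because the entries along each cycle
of the permutation $x_i\mapsto x_id_i$ multiply to one.  Aliabadi showed that
the converse fails in nonabelian groups, and restated the problem as one of
tiling $G$ by cycles~\cite{Aliabadi}.  There is, however, a stronger necessary
condition.  A realization of $d$ also realizes each \emph{translate}
$dt\coloneqq(d_1t,\dots,d_nt)$, so every translate must be product-one.  We
prove that this condition suffices when $G$ is large and $d$ has linearly many
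distinct entries.  No bound is imposed on the multiplicities.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an $n_0$ with the following property.  Let
$G$ be a group of order $n\ge n_0$, and let $d$ be a list of $n$ elements of
$G$ with at least $\varepsilon n$ distinct values.  Then $d$ has a realization
if and only if $dt$ is product-one for every $t\in G$.
\end{theorem}

There are $\binom nj\binom{n-1}{j-1}$ multisets of size $n$ in $G$ with $j$
distinct values.  The criterion is therefore correct for all but at most
$e^{o(n)}$ of the $4^{n-o(n)}$ multisets of size $n$.  It reduces to Hall's
condition if the list is not concentrated in a coset, and it disappears if one
entry is left free.  We write $G'$ for the commutator subgroup.

\begin{theorem}\label{thm:second}
Let $\varepsilon>0$, and let $G$ be a group whose order $n$ is sufficiently
large in terms of $\varepsilon$.
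\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $d_1,\dots,d_n\in G$ take at least $\varepsilon n$ distinct values,
and suppose that every coset of a proper subgroup misses $d_i$ for at least
$\varepsilon n$ indices $i$.  Then the list has a realization if and only if
$d_1\cdots d_n\in G'$.
\item Let $d_1,\dots,d_{n-1}\in G$ take at least $\varepsilon n$ distinct
values.  Then there are distinct $x_1,\dots,x_{n-1}\in G$ for which the
products $x_id_i$ are distinct.
\end{enumerate}
\end{theorem}

Earlier exact results in general groups concern entries without repetition.
For the list of all elements of $G$, statement~(i) is the Hall--Paige
conjecture~\cite{HP}.  It was proved with the classification of finite simple
groups~\cite{Wilcox,Evans,Bray}, and again for large groups by Eberhard,
Manners and Mrazovi\'c~\cite{EMM} and by M\"uyesser and
Pokrovskiy~\cite{MP}.  The last paper, which is the closest to ours, also
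treats sets of entries that are close to random subsets of $G$.  For distinct
entries, statement~(ii) concerns near transversals of the Cayley table; these
exist in all groups~\cite{GH} and in all large Latin squares~\cite{RBS}.  With
repetitions, (ii) is a case of the conjecture of Aharoni and Berger~\cite{AB}
that any $n-1$ matchings of size $n$ in a bipartite graph have a full rainbow
matching.  That conjecture is known approximately~\cite{Pokrovskiy,MPS}, and a
version for general graphs holds for almost all families~\cite{ZAB}.

The valuation argument of~\cite{Z} needs matrices that commute up to sign, and
we use absorption instead.  The difficulty is that everything must be built
from the given entries, which need not be random or closed under inversion.  We
set aside a reserve of short product-one words.  Cutting some of these words
gives, for any required element $g$, two short words with products $g$ and
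$g^{-1}$.  With such pairs, the entries left over by an almost complete
realization can be arranged in short cycles.  The cycles are placed in a random
set, and an absorber covers the rest of that set.  The absorber follows
Montgomery's distributive method~\cite{Montgomery}, and its switches resemble
those in~\cite{MP,RBS}.  The use of inverse pairs and commutators to dispose of
a leftover is adapted from~\cite{MP}.  We use neither the classification nor
the main theorems of those two papers.

In Section~\ref{sec:subgroup} we attach a subgroup to the list and reduce both
theorems to three propositions.  Section~\ref{sec:words} constructs the
reserve, Section~\ref{sec:absorber} the absorber, and
Section~\ref{sec:packing} the almost complete realization.
Section~\ref{sec:conclusion} discusses the lists that the proof does not reach.

\section{The subgroup of a list and its sum condition}\label{sec:subgroup}

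The indices $1,\dots,n$ are called \emph{labels}, and $d_i$ is the
\emph{value} of the label $i$.  Different labels may have the same value.

\subsection{Realizations as matchings}

Take two copies of $G$, whose elements are called \emph{rows} and
\emph{columns}.  An \emph{edge} with label $i$ is a pair $(x,xd_i)$ formed by a
row and a column.  A \emph{matching} is a family of edges with distinct rows,
distinct columns and distinct labels.  Thus a realization is a matching with
$n$ edges.  Left translation by $g\in G$ sends the edge $(x,y)$ to the edge
$(gx,gy)$ with the same label.

Fix a subgroup $H$ of $G$.  A label is \emph{ordinary} if its value lies in
$H$, and \emph{exceptional} otherwise.  Write $[h]$ for the image of $h\in H$
in $H/H'$, with additive notation.  Choose a representative $g$ of each left
coset of $H$ and put $\theta(gh)\coloneqq[h]$, so that
\begin{equation}\label{eq:theta}
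  \theta(xh)=\theta(x)+[h]\qquad(x\in G,\ h\in H).
\end{equation}
Let $E$ be a family of edges, not necessarily disjoint.  We call $E$
\emph{balanced} if each left coset of $H$ contains equally many of its rows and
of its columns, counted with multiplicity, and we put
\[
  \sigma(E)\coloneqq\sum_{(x,y)\in E}\bigl(\theta(y)-\theta(x)\bigr).
\]
A single edge with an ordinary label $i$ is balanced and has $\sigma=[d_i]$.
The list satisfies the \emph{sum condition for $H$} if there is a balanced
family $E$, consisting of one edge for each exceptional label, such that
\begin{equation}\label{eq:sum}
  \sigma(E)+\sum_{i\text{ ordinary}}[d_i]=0 .
\end{equation}
For $H=G$ this says that $d_1\cdots d_n\in G'$.

\begin{lemma}[Balanced families]\label{lem:balanced}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Every left translate of a balanced family is balanced and has the same
value of $\sigma$.
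\item A balanced family with distinct labels can be partitioned into balanced
matchings with at most $[G:H]$ edges each.
\item A product-one list satisfies the sum condition for every subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Translation by $g$ permutes the left cosets.  By~\eqref{eq:theta}, the
difference $\theta(gx)-\theta(x)$ depends only on $xH$, so the changes at the
rows cancel those at the columns.
(ii) Regard $(x,y)$ as an arc from $xH$ to $yH$.  Every coset has equal
indegree and outdegree, so the arcs can be partitioned into directed cycles,
each of which visits no coset twice.
(iii) An ordering with product one gives a closed walk in $G$.  Its $n$ edges
have the same multiset of rows as of columns, so they form a balanced family
with $\sigma=0$.  Remove the edges with ordinary labels.
\end{proof}

\begin{example}\label{ex:dihedral}
The translates in Theorem~\ref{thm:main} cannot be omitted.  Let $G$ be
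dihedral of order $n=2q$, with $q\ge3$ odd.  List every reflection twice, and
then replace one copy of a reflection $s$ by another reflection $s'$.  The list
has $n/2$ distinct values.  There is a third reflection $u$ with $usus'=1$, and
the remaining entries cancel in pairs, so the list is product-one.  Its
translate by $s$ consists of rotations, whose product is $s's\ne1$.  Hence the
list has no realization.
\end{example}

\subsection{Spanning sets and the choice of the translate}

A left coset of a subgroup is a right coset of a conjugate subgroup, so the
side is immaterial in the next definition.  For $0<\alpha\le1$, a set $U$ of
ordinary labels is \emph{$\alpha$-spanning} if it has at least $\alpha n$
distinct values and, for every coset in $H$ of a proper subgroup of $H$, at
least $\alpha n$ labels of $U$ have values outside that coset.

We shall argue with sequences of groups and lists in which $n\to\infty$.  The
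index of the sequence is suppressed, and asymptotic notation refers to this
limit.

\begin{definition}\label{def:normal}
A sequence of triples $(G,H,d)$ is \emph{normalized} if there is a fixed
$\alpha>0$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item there are $o(n)$ exceptional labels;
\item the set of all ordinary labels is $\alpha$-spanning;
\item the equation $ss'=ab^{-1}c$ has at least $\alpha n^4$ solutions
$(s,s',a,b,c)$ in the set of values of the ordinary labels.
\end{enumerate}
\end{definition}

Condition~(b) implies that $[G:H]\le1/\alpha$.

\begin{lemma}[Choice of the translate]\label{lem:normal}
Consider a sequence of groups $G$ and lists $d$ with at least $\varepsilon n$
distinct values.  Along a subsequence there are subgroups $H$ and elements
$t\in G$ for which $(G,H,dt)$ is normalized.
\end{lemma}

\begin{proof}
Call an integer $q$ attainable if, along some subsequence, a coset of a
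subgroup of index $q$ contains all but $o(n)$ entries.  The integer $1$ is
attainable.  A coset containing all but $o(n)$ entries has at least
$\varepsilon n/2$ elements, so its index is at most $2/\varepsilon$.  Take the
largest attainable $q$, pass to the corresponding subsequence, and let $Hg$ be
the coset.  Then $(G,H,dg^{-1})$ satisfies~(a).  If~(b) failed infinitely often
for every $\alpha>0$, then along a further subsequence a coset of a proper
subgroup of $H$ would contain all but $o(n)$ entries.  Its index in $G$ would
lie in $(q,2/\varepsilon]$ and could be taken constant, contrary to the choice
of $q$.  Thus~(b) holds as well.

Let $S$ be the set of values of $dg^{-1}$ in $H$.  The map
$(s,s',a,b,c)\mapsto s^{-1}ab^{-1}c(s')^{-1}$ from $S^5$ to $H$ takes some
value $h$ at least $|S|^5/n\ge(\varepsilon/2)^5n^4$ times.  Each such tuple
satisfies
\[
  (sh)(s'h)=(ah)(bh)^{-1}(ch).
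\]
Put $t\coloneqq g^{-1}h$.  Right multiplication by $h$ preserves~(a) and~(b),
and~(c) now holds after decreasing $\alpha$.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}[Realization of normalized lists]\label{thm:core}
Let $(G,H,d)$ be a normalized sequence in which $d$ satisfies the sum condition
for $H$.  Then $d$ has a realization for all sufficiently large $n$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:second}, assuming
Theorem~\ref{thm:core}]
Necessity was shown in the Introduction; note that a product-one list has
$d_1\cdots d_n\in G'$.  If one of the three existence statements fails, there
is a sequence of counterexamples with fixed $\varepsilon$ and $n\to\infty$.

For Theorem~\ref{thm:main}, apply Lemma~\ref{lem:normal}.  The list $dt$ is
product-one, so it satisfies the sum condition by
Lemma~\ref{lem:balanced}(iii).  Theorem~\ref{thm:core} gives a realization of
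$dt$, and hence of $d$, a contradiction.

For Theorem~\ref{thm:second}(i), the hypothesis on cosets and condition~(a)
force $H=G$.  Since $t^n=1$, the product of $dt$ lies in $G'$, which is the sum
condition for $G$.

For Theorem~\ref{thm:second}(ii), append an arbitrary entry $d_n$ and apply
Lemma~\ref{lem:normal}.  Then change $d_n$ so that $(d_1t)\cdots(d_nt)=1$.  At
most one value and $5n^3$ solutions in~(c) are lost, so the sequence remains
normalized, with $\alpha/2$ in place of $\alpha$.  Apply
Lemma~\ref{lem:balanced}(iii) and Theorem~\ref{thm:core}, and delete the edge
with label $n$.
\end{proof}

\subsection{Reduction to three propositions}\label{subsec:reduction}

From now on we fix a normalized sequence and assume that $n$ is large.

\paragraph{The reserve.}
A \emph{word} is a sequence $(i_1,\dots,i_r)$ of distinct ordinary labels.  Its
\emph{product} is $d_{i_1}\cdots d_{i_r}$, and its \emph{interior} is the set
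$\{d_{i_1}\cdots d_{i_j}:0<j<r\}$.  A word is \emph{closed} if its product is
one.  Words are \emph{disjoint} if they have no label in common.

\begin{proposition}[A reserve of closed words]\label{prop:reserve}
There is an integer $\ell=\ell(\alpha)$ such that for every sufficiently small
fixed $\tau>0$ there are constants $\ell'$ and $\kappa>0$, and a family $\cT$
of at most $\tau n$ disjoint closed words of length $\ell$, with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For each $h\in H$, the labels of $\cT$ can be used to form at least
$\kappa n$ disjoint words with product $h$, with lengths between $2$ and
$\ell'$, and with pairwise disjoint interiors.
\item Let $\cT_1$ arise from $\cT$ by deleting $o(n)$ words.  Let $L$ be a set
of $o(n)$ ordinary labels that do not occur in $\cT_1$, with
$\sum_{i\in L}[d_i]=0$.  Then $L$, together with the labels of some $o(n)$
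words of $\cT_1$, can be partitioned into closed words of length at most
$\ell'$.
\end{enumerate}
\end{proposition}

\paragraph{The absorber.}
A \emph{cluster} is a set of at most $161$ elements of $H$, called its
\emph{points}.  Each point is marked as a row or as a column, except that one
point may be a \emph{root}, which counts as both.  A cluster must have equally
many rows and columns.  Its \emph{quotients} are the elements $q^{-1}q'$, where
$q$ and $q'$ are distinct points.  To \emph{place} a cluster is to choose a
left translate of it, which then occupies the rows and columns indicated by the
marks.

\begin{proposition}[An absorber for roots]\label{prop:absorber}
There is an absolute constant $C$ with the following property.  Let
$C\le m\le\alpha n/C$, and let $F$ be a set of $k\le m$ ordinary labels.  There
are a set $\cA$ of at most $Cm$ ordinary labels outside $F$ and a family of
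$6m+k$ clusters, of which $3m$ have no root, $2m$ have a root called
\emph{fixed} and $m+k$ have a root called \emph{flexible}, such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item each element of $G$ is a quotient of at most $41$ clusters;
\item if the clusters are placed disjointly and any $k$ flexible roots are
removed, then some matching with label set $\cA$ covers exactly the remaining
rows and columns of the clusters.
\end{enumerate}
\end{proposition}

By~(ii), the clusters have $|\cA|+k$ rows in total.  The \emph{bulk} $\cB$ is
the set of ordinary labels outside $\cA\cup F$.  Thus
\begin{equation}\label{eq:count}
  |\cB|+\#\{\text{rows of the clusters}\}+\#\{\text{exceptional labels}\}=n .
\end{equation}

\paragraph{The packing.}
A \emph{$\rho$-random} subset of $G$ contains each element independently with
probability $\rho$.

\begin{proposition}[An almost complete packing]\label{prop:packing}
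Let $\mu>0$ be fixed and sufficiently small in terms of $\alpha$.  Apply
Proposition~\ref{prop:absorber} with $m=\lfloor\mu n\rfloor$, and put
$\rho\coloneqq(m+k)/n$.  Let $\cP$ be a property that a $\rho$-random subset of
$G$ has with probability $1-o(1)$.  Along a subsequence there are a set $R$
with property $\cP$, placements of all but $o(n)$ clusters, and a matching
whose labels are all but $o(n)$ of the labels in $\cB$, such that no row or
column is occupied twice and all but $o(n)$ elements of $R$ are flexible roots.
\end{proposition}

These propositions are proved in Sections~\ref{sec:words}, \ref{sec:absorber}
and~\ref{sec:packing}, respectively.  None of them uses the sum condition.

\begin{proof}[Proof of Theorem~\ref{thm:core}, assuming
Propositions~\ref{prop:reserve}--\ref{prop:packing}]
It suffices to find realizations along a subsequence, since the argument can be
applied to the members of the sequence that have none.  Choose $\mu$ small in
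terms of $\alpha$, put $m\coloneqq\lfloor\mu n\rfloor$, and then choose $\tau$
small.  Let $\cT$ be the reserve and let $F$ be its set of labels.  We take
$\tau$ so small that
\begin{equation}\label{eq:k}
  k\coloneqq|F|\le\frac{\mu^{\ell}n}{4\ell^2}\le m .
\end{equation}
Apply Proposition~\ref{prop:absorber}, and let $\cP$ consist of the following
two properties of a set $R$.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item For $j\in\{\ell,\ell'\}$, every nonempty set of at most $j$ elements of
$G$ has at least $\rho^jn/(2j^2)$ pairwise disjoint left translates in $R$.
\item For all $x\in G$ and $h\in H$, at least $\rho^{\ell'}\kappa n/2$ of the
words for $h$ in Proposition~\ref{prop:reserve}(i) have an interior whose left
translate by $x$ lies in $R$.
\end{enumerate}
A set of at most $j$ elements has at least $n/j^2$ pairwise disjoint translates
in $G$, by a greedy choice.  Hence the Chernoff bound and a union bound over
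polynomially many families show that a $\rho$-random set has $\cP$ with
probability $1-o(1)$.  Apply Proposition~\ref{prop:packing}.

\paragraph{The exceptional labels.}
Let $E$ be the family in~\eqref{eq:sum}, and split it into balanced matchings
with at most $1/\alpha$ edges by Lemma~\ref{lem:balanced}(ii).  Translate these
matchings and the unplaced clusters one at a time, so that each avoids the
elements occupied by the placed clusters and by the earlier translates.  There
are at most $7\cdot161m+o(n)$ elements to avoid, so this is possible when $\mu$
is small.  Delete the $o(n)$ bulk edges that meet the new translates.

All clusters are now placed.  The bulk and exceptional edges form a balanced
matching $M$ disjoint from them, and by Lemma~\ref{lem:balanced}(i) the
exceptional edges still satisfy~\eqref{eq:sum}.

\paragraph{The open rows and columns.}
Call a row or column \emph{open} if it belongs neither to $M$ nor to a cluster.
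By~\eqref{eq:count} there are $o(n)$ of them.  Each left coset of $H$ contains
equally many open rows and open columns, because $M$ is balanced and each
cluster lies in one coset.  Pair the open rows with the open columns within
each coset.

Consider the pairs $(x,y)$ in turn.  By~(R2) with $h=x^{-1}y$, there are
linearly many walks from $x$ to $y$ with disjoint label sets and disjoint
interiors in $R$.  Only $o(n)$ of them contain an element that is not a
flexible root, or a root or label used for an earlier pair.  Choose one of the
other walks.  If it repeats an interior element, delete the part between the
two visits, and continue until there is no repetition.  The resulting edges
\[
  (x,z_1),\ (z_1,z_2),\ \dots,\ (z_j,y)
\]
cover the row $x$, the column $y$, and both the row and the column of each
$z_i$.  Add them to $M$.  After the last pair, $M$ covers all rows and columns
outside the clusters, together with $o(n)$ flexible roots.

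\paragraph{The remaining labels.}
Let $\cT_1$ consist of the words of $\cT$ that have no label in $M$.  Let $L$
be the set of labels that occur in none of $M$, $\cA$ and $\cT_1$.  These
labels are ordinary, and $|L|=o(n)$.  Take any one of the matchings in
Proposition~\ref{prop:absorber}(ii), and call it $N$.  The combined family of
$M$ and $N$ covers every element other than a flexible root once as a row and
once as a column.  It covers each flexible root equally often as a row and as a
column.  Hence $\sigma(M)+\sigma(N)=0$.  Subtracting this from~\eqref{eq:sum},
and using that the words of $\cT_1$ are closed, we get
\[
  \sum_{i\in L}[d_i]=0 .
\]
By Proposition~\ref{prop:reserve}(ii), the labels outside $M$ and $\cA$ can
therefore be partitioned into $o(n)$ closed words of length at most $\ell'$ and
some words of $\cT$.

If two partial products of a closed word coincide, other than the empty and the
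full one, the word splits into two shorter closed words.  Split all our words
as far as possible.  Each resulting word gives a matching on the rows and
columns of any left translate of its set of partial products.  We choose these
translates greedily among the unused flexible roots in $R$.  The pieces of the
$o(n)$ new words come first, and~(R1) with $j=\ell'$ provides room for them.
While the other pieces are being placed, at most $k+o(n)$ elements of $R$ are
unavailable.  By~\eqref{eq:k}, property~(R1) with $j=\ell$ provides room for
those as well.

The enlarged matching uses all labels outside $\cA$, so it leaves exactly
$|\cA|$ rows uncovered.  The clusters have $|\cA|+k$ rows, and therefore
exactly $k$ flexible roots have been used.
Proposition~\ref{prop:absorber}(ii) completes the realization.
\end{proof}

\section{Group elements as short words}\label{sec:words}

The reserve rests on the fact that a spanning set expresses every element of
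$H$ by many words of bounded length.  We derive this from a spectral gap.  For
$f\colon H\to\mathbb{R}$ put $\|f\|^2\coloneqq\sum_xf(x)^2$ and
$(T_gf)(x)\coloneqq f(xg)$.  The maps $T_g$ are isometries, and
$T_gT_{g'}=T_{gg'}$.

\begin{lemma}[Spectral gap]\label{lem:gap}
Let $U$ be $\alpha$-spanning, and let $A\coloneqq|U|^{-1}\sum_{i\in U}T_{d_i}$.
If $\sum_xf(x)=0$, then $\|Af\|\le\lambda\|f\|$, where
$\lambda\coloneqq(1-\alpha^3/196)^{1/2}$.
\end{lemma}

\begin{proof}
Suppose that $\|f\|=1$ and $\|Af\|>\lambda$, and put $\beta\coloneqq\alpha/7$.
For the values $g,g'$ of two independent uniform labels of $U$,
\[
  \E\|T_gf-T_{g'}f\|^2=2-2\|Af\|^2<\alpha\beta^2/2 .
\]
Fix $g'$ for which the expectation over $g$ satisfies this bound.  By Markov's
inequality, all but at most $\alpha n/2$ labels of $U$ have a value $g$ with
$\|T_gf-T_{g'}f\|\le\beta$.  Let $S$ be the set of these values.  Then
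$|S|\ge\alpha n/2$, and $S$ lies in no coset of a proper subgroup of $H$.
Hence $Q\coloneqq(g')^{-1}S$ generates $H$, and $\|T_qf-f\|\le\beta$ for every
$q\in Q\cup Q^{-1}$.

In the Cayley graph of $Q\cup Q^{-1}$ every closed neighbourhood has at least
$\alpha n/2$ elements.  The closed neighbourhoods of every third vertex of a
shortest path are disjoint, so the diameter is at most $6/\alpha$.  Thus
$\|T_hf-f\|\le6\beta/\alpha<1$ for all $h\in H$.  But the average of $T_hf$
over $h$ is zero, which gives $\|f\|<1$, a contradiction.
\end{proof}

\begin{lemma}[Words with a prescribed product]\label{lem:word}
For every $\alpha\in(0,1]$ there are $r=r(\alpha)\ge4$ and
$\gamma=\gamma(\alpha)>0$ such that the following holds for large $n$.  Let $U$
be $\alpha$-spanning and let $h\in H$.  Given at most $\gamma n$ forbidden
labels and at most $\gamma n$ forbidden elements, there is a word of length $r$
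in $U$ with product $h$, with no forbidden label, and with no forbidden element
in its interior.
\end{lemma}

\begin{proof}
Choose $r\ge4$ with $\lambda^{r-3}\le\alpha/2$, and put
$\gamma\coloneqq\alpha^2/(8r)$.  Let $S\subseteq U$ be a set of at least
$\alpha n$ labels with distinct values.  Choose $r$ labels independently,
uniformly from $S$ in the positions $1$, $2$ and $r$, and uniformly from $U$ in
the other positions.

Let $p$ be the distribution of the product of the first $r-1$ values.  After
the first step, the distance from the uniform distribution on $H$ is at most
$|S|^{-1/2}$.  The second step does not increase this distance.  Each of the
next $r-3$ steps applies the adjoint of $A$, and so multiplies the distance by
at most $\lambda$.  By the Cauchy--Schwarz inequality, the full product equals
$h$ with probability
\begin{equation}\label{eq:hit}
  \frac1{|S|}\sum_{i\in S}p(hd_i^{-1})
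  \ge\frac1{|H|}-\frac{\lambda^{r-3}}{|S|}\ge\frac1{2n}.
\end{equation}

Given the labels in all positions except one of $1,2,r$, the product equals $h$
with probability at most $1/(\alpha n)$.  Two given positions carry the same
label with probability at most $1/(\alpha n)$.  A given position carries a
forbidden label with probability at most $\gamma/\alpha$.  By the randomness of
the first position, the same bound holds for the event that a given interior
partial product is forbidden.  Each of these events is determined without one
of the positions $1,2,r$.  The probability that the product is $h$ and one of
them occurs is therefore at most
\[
  \frac{r^2+2r\gamma n}{(\alpha n)^2}<\frac1{2n}.
\]
Comparison with~\eqref{eq:hit} proves the lemma.
\end{proof}

We also need a standard bound on commutator length; see~\cite{Gallagher}.

\begin{lemma}\label{lem:commutators}
Every element of $H'$ is a product of $\lceil\log_2n\rceil$ commutators of
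elements of $H$.
\end{lemma}

\begin{proof}
By the formula of Frobenius, the number of ways to write $h$ as a product of
$j$ commutators is $|H|^{2j-1}\sum_\chi\chi(h)/\chi(1)^{2j-1}$, where $\chi$
runs over the irreducible characters.  For $h\in H'$ the linear characters
contribute at least $1$ to the sum.  The others contribute at most
$4^{-j}\sum_\chi\chi(1)^2\le4^{-j}n$ in absolute value, and this is less than
$1$ for $j=\lceil\log_2n\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reserve}]
Put $\ell\coloneqq r(\alpha)+1$, and let $\tau\le\gamma(\alpha)/\ell$.  Form a
set $U_0$ by keeping each ordinary label independently with probability
$\tau/2$.  Every subgroup of $H$ is generated by at most $\log_2n$ elements, so
$H$ contains at most $n^{1+\log_2n}$ cosets of subgroups.  By the Chernoff
bound and a union bound, we may fix $U_0$ so that $|U_0|\le\tau n$ and $U_0$ is
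$\alpha'$-spanning, where $\alpha'\coloneqq\tau\alpha/4$.

For each $i\in U_0$ in turn, Lemma~\ref{lem:word} gives a word $w_i$ of length
$\ell-1$ with product $d_i^{-1}$ that avoids $U_0$ and the earlier words.  At
most $\tau\ell n\le\gamma(\alpha)n$ labels are ever forbidden.  Let $\cT$
consist of the closed words $(i,w_i)$.  Put
\[
  r'\coloneqq r(\alpha'),\qquad
  \kappa\coloneqq\gamma(\alpha')/(2r'),\qquad
  \ell'\coloneqq3r'\ell .
\]
Property~(i) follows by applying Lemma~\ref{lem:word} repeatedly to $U_0$,
forbidding the labels and interiors of the words already found.

For~(ii), let $g\in H$, and let $u=(i_1,\dots,i_{r'})$ be a word in $U_0$ with
product $g$.  The concatenation $v\coloneqq w_{i_{r'}}\cdots w_{i_1}$ has
product $g^{-1}$, and $u$ and $v$ together use exactly the labels of $r'$ words
of $\cT$.  We call $(u,v)$ an \emph{inverse pair for $g$}.  By
Lemma~\ref{lem:word}, inverse pairs for any $o(n)$ elements can be chosen
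successively from disjoint sets of words of $\cT_1$.  All pairs below are
chosen in this way.

Write the labels of $L$ in any order, as words of length one.  Their product
lies in $H'$, so by Lemma~\ref{lem:commutators} its inverse is a product of
$\lceil\log_2n\rceil$ commutators $gg'g^{-1}(g')^{-1}$.  For each commutator
take inverse pairs $(u,v)$ for $g$ and $(u',v')$ for $g'$, and append the four
words $u,u',v,v'$.  We obtain disjoint words $z_1,\dots,z_s$, with $s=o(n)$,
each of length at most $r'\ell$, whose concatenation is closed.  For
$1\le j<s$ take an inverse pair $(u_j,v_j)$ for the product of $z_1\cdots z_j$.
Then
\[
  z_1v_1,\quad u_1z_2v_2,\quad\dots,\quad u_{s-2}z_{s-1}v_{s-1},\quad
  u_{s-1}z_s
\]
are closed words of length at most $\ell'$.  They partition the union of $L$
and the labels of the $o(n)$ words of $\cT_1$ that were used.
\end{proof}

\section{Absorption by pairs of alternating paths}\label{sec:absorber}

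The absorber is assembled along a graph of bounded degree, which tells it how
to respond to each choice of $k$ flexible roots.

\begin{lemma}[{Montgomery~\cite[Lemma~10.7]{Montgomery}}]\label{lem:template}
For every sufficiently large $m$ there is a bipartite graph of maximum degree
at most $40$, with classes $V_0$ and $V_1\sqcup V_2$, where $|V_0|=3m$ and
$|V_1|=|V_2|=2m$, such that for every $m$-subset $V_2'$ of $V_2$ there is a
perfect matching between $V_0$ and $V_1\cup V_2'$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:absorber}]
Take the graph of Lemma~\ref{lem:template} and delete all but $m+k$ vertices of
$V_2$.  The matching property persists, and every vertex has positive degree.
We call this graph the \emph{template}.  Each of its vertices will have one
cluster, with no root for $V_0$, a fixed root for $V_1$ and a flexible root for
$V_2$.  Fix one ordinary label of each value, so that a value determines a
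label.

\paragraph{The clusters.}
For each $u\in V_0$ we shall choose two values $s_u,s_u'$, and for each
template edge $e=uv$ three values $a_e,b_e,c_e$, such that
\begin{equation}\label{eq:relation}
  g_u\coloneqq s_us_u'=a_eb_e^{-1}c_e .
\end{equation}
All these values will be distinct, and $\cA$ will be the set of their labels.
The template has at most $120m$ edges, so $|\cA|\le366m$.  For $z\in G$ let
$P_e(z)$ be the path
\[
  \text{row }z,\qquad\text{column }za_e,\qquad
  \text{row }za_eb_e^{-1},\qquad\text{column }zg_u .
\]
Its three edges have the values $a_e,b_e,c_e$.  Its two \emph{outer} edges
cover the whole path, and its \emph{inner} edge covers all but the two ends.

The cluster of $u\in V_0$ consists of the paths $P_e(1)$ for the template edges
$e$ at $u$.  They have the common ends $1$ and $g_u$.  The cluster of
$v\in V_1\cup V_2$ consists of the root $1$ and the paths $P_e(s_u^{-1})$ for
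the template edges $e=uv$.  The ends of such a path are the row $s_u^{-1}$ and
the column $s_u'$.  The two \emph{root edges}
\[
  (s_u^{-1},1)\qquad\text{and}\qquad(1,s_u')
\]
have the values $s_u$ and $s_u'$, and they cover these ends together with the
root.  We shall arrange that, apart from the common ends just mentioned, the
listed points of each cluster are distinct.  Each cluster then has at most
$161$ points, and equally many rows and columns.

\paragraph{The absorbing property.}
Place the clusters disjointly and remove $k$ flexible roots.  Let $V_2'$
correspond to the other $m$ flexible roots, and take a perfect matching of the
template between $V_0$ and $V_1\cup V_2'$.  For each template edge $e=uv$
select edges in the placed clusters as follows.
\[
\begin{array}{l|l|l}
 & \text{cluster of }u & \text{cluster of }v\\ \hline
 e\text{ in the template matching} & \text{outer edges of }P_e
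   & \text{inner edge of }P_e\text{ and root edges}\\
 e\text{ not in the template matching} & \text{inner edge of }P_e
   & \text{outer edges of }P_e
\end{array}
\]
In both cases $a_e,b_e,c_e$ are used once each.  Every $u\in V_0$ is matched
once, so $s_u$ and $s_u'$ are used once, and the common ends in its cluster are
covered once.  All other points of the paths are covered once, and a root is
covered exactly when its vertex lies in $V_1\cup V_2'$.  This proves~(ii).

\paragraph{The choice of the values.}
Call a pair $(s,s')$ of values \emph{rich} if $ss'=ab^{-1}c$ has at least
$\alpha n^2/2$ solutions $(a,b,c)$ in values of ordinary labels.  No pair has
more than $n^2$ solutions, so Definition~\ref{def:normal}(c) gives at least
$\alpha n^2/2$ rich pairs.

Start every cluster with the point $1$.  First choose a rich pair $(s_u,s_u')$
for each $u$ in turn, and then a solution of~\eqref{eq:relation} for each $e$
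in turn.  Every step has at least $\alpha n^2/2$ options and changes at most
$41$ clusters.  The step for $u$ adds the point $g_u$ to the cluster of $u$,
and the points $s_u^{-1},s_u'$ to the clusters of its neighbours.  The step for
$e=uv$ adds $a_e$ and $a_eb_e^{-1}=g_uc_e^{-1}$ to the cluster of $u$, and
their left translates by $s_u^{-1}$ to the cluster of $v$.

In either kind of step, each new value and each new point equals a given
element for at most $n$ options.  The same holds for each new quotient.
Indeed, a quotient of a new and an old point determines the new point, while
the quotients of two new points are $g_u^{\pm1}$ or $b_e^{\pm1}$.  Moreover, at
most $3n$ options contain a repeated value.

We require that the new values be distinct, that their labels be unused and
outside $F$, and that no new quotient be $1$ or a quotient created in an
earlier step.  There are at most $367m$ forbidden labels and at most
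$7\cdot161^2m$ earlier quotients.  Hence $O(mn)$ options are excluded, with an
absolute implied constant.  If $C$ is large enough and $m\le\alpha n/C$, an
option remains.  The points of each cluster are then distinct.  Each element of
$G$ arises as a quotient in at most one step, which proves~(i).
\end{proof}

\section{Packing of the clusters and the bulk}\label{sec:packing}

Labels whose values have multiplicity $o(n)$ will be placed together with the
clusters, by the following form of the Frankl--R\"odl--Pippenger theorem.  A
\emph{fractional matching} of a hypergraph is a nonnegative weighting of its
hyperedges in which the \emph{load} of every vertex, that is, the total weight
of the hyperedges containing it, is at most one.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For every integer $K$ and every $\eta>0$ there is a $\xi>0$ with the following
property.  Suppose that a hypergraph with hyperedges of size at most $K$ has a
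fractional matching of total weight $w$, in which the hyperedges containing any
two given vertices have total weight at most $\xi$.  Then it has at least
$(1-\eta)w$ pairwise disjoint hyperedges.
\end{theorem}

Values of linear multiplicity violate the hypothesis on pairs.  We place them
first, by a random rule that leaves most pairs of rows and columns independent.

\subsection{Frequent values and local rules}

Attach independent, identically distributed random seeds $\omega_x$ to the
elements $x\in G$.  A random subset of $G$ is \emph{local}, with \emph{window}
$D\subseteq G$, if the membership of $x$ is a function of
$(\omega_{xg})_{g\in D}$, the same function for all $x$.  The next lemma
combines matchings by cutting their alternating paths, as in~\cite{AFK}.

\begin{lemma}[Local matchings]\label{lem:local}
Let $a_1,\dots,a_J\in G$ be distinct, let $w_1,\dots,w_J\ge0$ have sum at most
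one, and let $\eta>0$.  There are local sets $X_1,\dots,X_J$, with a window
whose size is bounded in terms of $J$ and $\eta$ only, such that the pairs
$(x,xa_j)$ with $x\in X_j$ have distinct rows and distinct columns, and
\[
  w_j-\eta\le\Pr(x\in X_j)\le w_j\qquad(1\le j\le J).
\]
\end{lemma}

\begin{proof}
We use induction on $J$; the cases $J=0$ and $w_J=1$ are clear.  Take the pairs
given by the lemma for $a_1,\dots,a_{J-1}$, the weights $w_j/(1-w_J)$ and the
error $\eta/2$.  Add all pairs $(x,xa_J)$, which gives a bipartite graph of
maximum degree at most two.  Delete each pair independently with probability
$\eta/4$, and then delete every component that still has more than $2\Lambda$
pairs.  A pair in such a component is followed by $\Lambda$ undeleted pairs in
one of two directions.  A given pair is therefore lost with conditional
probability at most $\eta/4+2(1-\eta/4)^\Lambda$, and we choose $\Lambda$ so
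that this is at most $\eta/2$.

In each remaining component keep the added pairs with probability $w_J$, and
keep the earlier pairs otherwise.  This yields the stated probabilities.  To
make the choice local, give each row a new uniform number in $[0,1)$ and decide
by the sum modulo one over the rows of the component.  The random bit for
deleting a pair is stored at its row.  The construction commutes with left
translation, and the decision for a pair inspects only a bounded neighbourhood
in the graph of all pairs $(x,xa_j)$.  Hence it has a window of bounded size.
\end{proof}

\subsection{A fractional packing}

\begin{proof}[Proof of Proposition~\ref{prop:packing}]
Let $m_1\ge m_2\ge\cdots$ be the multiplicities of the values $a_1,a_2,\dots$
in the bulk.  Pass to a subsequence on which $m_j/n$ has a limit $w_j$ for
every $j$.  Fix $\eta>0$.  We shall prove the proposition with at most
$4\eta n$ bulk labels omitted, for all large $n$ in this subsequence.  Letting
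$\eta$ tend to zero slowly then gives the result.

Choose $J\ge1$ with $\sum_{j>J}w_j\le\eta$.  Let $J_n\to\infty$ so slowly that
$J_n=o(n)$ and $\sum_{J<j\le J_n}m_j\le2\eta n$.  A bulk label with value $a_j$
is \emph{heavy} if $j\le J$ and \emph{light} if $j>J_n$; the others are
omitted.  Every light value has multiplicity at most $n/J_n=o(n)$.  The bulk
has at least $\alpha n-(C+1)m$ distinct values, so for small $\mu$ there are at
least $\alpha n/2$ light labels.  In particular
$\sum_{j\le J}w_j\le1-\alpha/2$.

\paragraph{The heavy labels.}
Independently for each element of $G$, put it in $R$ with probability $\rho$,
in $R'$ with probability $2m/n$, and in neither set otherwise.  Let
$\rho_*\coloneqq(3m+k)/n\le4\mu$.  Apply Lemma~\ref{lem:local}, independently
of this choice, with error $\eta/J$ and with the weights $w_j/(1-\rho_*)^2$ for
$j\le J$; if $a_j=1$, use $w_j/(1-\rho_*)$ instead.  These weights have sum at
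most one when $\mu$ is small.  Delete the pairs that meet $R\cup R'$.

Each pair $(x,xa_j)$ is now present with a probability
$w_j'\in[w_j-\eta/J,\,w_j]$.  By locality, the number of these pairs has
variance $O(n)$.  With probability $1-o(1)$ we can therefore assign heavy
labels to the pairs, discarding any surplus pairs, so that at most
$\eta n+o(n)$ heavy labels are omitted.

Let $X$ be the set of rows outside $R\cup R'$ that lie in no pair before the
surplus is discarded, and define the set $Y$ of columns likewise.  The four
sets $X,Y,R,R'$ are local, with a common window $D\ni1$ of bounded size.  For
each of them write $p_W\coloneqq\Pr(x\in W)$.  Then
\[
  p_X=p_Y=1-\rho_*-\sum_{j\le J}w_j'\ge\alpha/4 ,
\]
so all four probabilities are bounded away from zero.

\paragraph{The items.}
An \emph{item} is a cluster or a light label.  A light label $i$ has two
points, the row $1$ and the column $d_i$, and the quotients $d_i^{\pm1}$.  By
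Proposition~\ref{prop:absorber}(i), uniformly in $g\in G$,
\begin{equation}\label{eq:spread}
  g\text{ is a quotient of }o(n)\text{ items}.
\end{equation}
Omit the $o(n)$ items that have a quotient in $DD^{-1}$.  In each remaining
item the sets $qD$, for its points $q$, are pairwise disjoint.

Give each point $q$ a \emph{target} $W(q)$, namely $R$ for a flexible root,
$R'$ for a fixed root, $X$ for any other row and $Y$ for any other column.  Let
$N_W$ be the total number of points with target $W$.  Then
\begin{equation}\label{eq:demand}
  N_W\le p_Wn+o(n).
\end{equation}
For $R$ and $R'$ this holds by definition.  For $X$ and $Y$ it follows
from~\eqref{eq:count}, which gives $N_W\le n-(3m+k)-\sum_{j\le J}m_j$.

\paragraph{The weights.}
Form a hypergraph whose vertex set is the disjoint union of the set of items
and the sets $X,Y,R,R'$.  For an item $I$ and $z\in G$ such that $zq\in W(q)$
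for every point $q$ of $I$, include the hyperedge formed by $I$ and these
vertices $zq$.  Give it the weight
\[
  \frac1{n\pi_I},\qquad\text{where}\quad\pi_I\coloneqq\prod_{q}p_{W(q)} ,
\]
adding the weights if hyperedges coincide.  Hyperedges have at most $162$
vertices, each pair $(I,z)$ contributes a weight $O(1/n)$, and all loads are
$O(1)$.  By~\eqref{eq:spread}, the hyperedges containing two given vertices
have total weight $o(1)$.

For a fixed pair $(I,z)$ the events $zq\in W(q)$ depend on disjoint sets of
seeds, so the hyperedge is present with probability $\pi_I$.  The load of an
item thus has expectation one.  Its variance is $O(1/n)$, because each of its
$n$ terms shares seeds with $O(1)$ others.

If $x\in W$, the load of the vertex $x$ of $W$ equals
\[
  \sum_{(I,q):\,W(q)=W}\frac1{n\pi_I}\,
  \mathbf{1}\bigl[xq^{-1}q'\in W(q')\text{ for every other point }q'
  \text{ of }I\bigr].
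\]
This sum is defined for every $x\in G$.  Its expectation is
$N_W/(np_W)\le1+o(1)$, by~\eqref{eq:demand}.  Two of its terms share a seed
only if a quotient of one item lies in $gDD^{-1}$ for a quotient $g$ of the
other.  By~\eqref{eq:spread}, each term shares seeds with $o(n)$ others, so the
variance is $o(1)$, uniformly in $x$.

By the inequalities of Chebyshev and Markov, there is a sequence
$\delta_n\to0$ such that, with probability $1-o(1)$, all but $o(n)$ vertices
have load at most $1+\delta_n$ and all but $o(n)$ items have load at least
$1-\delta_n$.  Fix an outcome in which this holds, the heavy labels can be
assigned as above, $R$ has property $\cP$, and $|R|=m+k+o(n)$.

Delete the hyperedges at the vertices of load greater than $1+\delta_n$, and
divide the remaining weights by $1+\delta_n$.  Only a weight $o(n)$ is lost,
and the result is a fractional matching.  Each hyperedge contains exactly one
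item, so Theorem~\ref{thm:kahn} places all but $o(n)$ items disjointly.  By the
definition of the targets, these placements avoid the heavy edges, and
$m+k-o(n)$ elements of $R$ are flexible roots.  In total at most
$3\eta n+o(n)\le4\eta n$ bulk labels were omitted.
\end{proof}

This completes the proof of Theorem~\ref{thm:core}, and hence of
Theorems~\ref{thm:main} and~\ref{thm:second}.

\section{Concluding remarks}\label{sec:conclusion}

We have determined which lists with linearly many distinct entries have a
realization in a large finite group.  The proof shows more than
Theorem~\ref{thm:main} states: a single translate decides the question, through
the sum condition for the subgroup that contains almost all of its entries.
That condition enters twice.  Its balanced family makes the open rows and
columns equinumerous in each coset, and equation~\eqref{eq:sum} puts the
product of the leftover values in the commutator subgroup.

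We have not solved the problem for all lists.  The argument gives no explicit
value of $n_0$, and it does not apply to lists with $o(n)$ distinct values.
For those, words of bounded length need not reach every element of the
subgroup, and the relations~\eqref{eq:relation} may be too scarce.  The
criterion does hold for all lists in abelian groups, by Hall's theorem.  It
also holds in every group for a list with $j$ entries $a$ and $n-j$ entries
$b$: the translate by $b^{-1}$ is product-one exactly when the order of
$ab^{-1}$ divides $j$, and it is then realized by cycles of that order and
fixed points.  We do not know whether the criterion holds for every list in
every finite group.  A positive answer would complete the extension of Hall's
theorem.

It would also be of interest to remove commutativity and the bipartition at the
same time, that is, to decide when a nonabelian group can be partitioned into
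pairs $\{x_i,x_id_i\}$ with prescribed $d_i$.

\end{document}
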